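\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}

\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\SetKwInOut{KwRequire}{Require}
\SetKwComment{Comment}{$\triangleright$\ }{}
\DontPrintSemicolon

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\assign}{\leftarrow}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\FindEnd}{\mathrm{End}}
\newcommand{\Find}{\mathrm{Find}}
\newcommand{\Union}{\mathrm{Union}}
\newcommand{\nxt}{\mathrm{next}}

\title{A Short Proof of the Near-Linear Bound for\\
Non-Crossing LCE Queries over General Alphabet}
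\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest common extension (LCE) query asks how far two suffixes of a string agree.
Crochemore et al.\ (SPIRE 2016) proved that $q$ non-crossing LCE queries on a string of
length $n$ over a general ordered alphabet can be answered on-line in $\Oh(q+n\alpha(n))$
time, and used this to compute runs. Ellert and Fischer (ICALP 2021) later computed runs in
linear time, but their method does not handle arbitrary non-crossing queries.
We give a short proof of the LCE theorem whose only external ingredient is union-find.
The algorithm is a scan with a growing step, which consults lists of at most three earlier
answers. It computes no periods, asks no auxiliary queries, and needs no data structure for
graphs. A small change improves the running time to $\Oh(q+n\alpha(n)^{0.631})$.
\end{abstract}

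\section{Introduction}

A \emph{run} is a maximal fragment of a string that spans at least two copies of its
shortest period. Kolpakov and Kucherov~\cite{KK} showed that a string of length $n$ has
$\Oh(n)$ runs, and found them in linear time when the letters can be sorted in linear time.
Bannai et al.~\cite{Runs} reduced the computation of runs to $\Oh(n)$ \emph{longest common
extension} (LCE) queries, each asking for the length of the longest common prefix of two
suffixes.

Over a \emph{general ordered alphabet}, where letters can only be compared, sorting is too
slow, and the cost of these queries becomes the main issue. Kosolobov~\cite{Kos} answered
$n$ queries in $\Oh(n\log^{2/3}n)$ time, and Gawrychowski et al.~\cite{GKRW} in
$\Oh(n\log\log n)$ time. Crochemore et al.~\cite{NC} noticed that the queries needed for runs
are \emph{non-crossing}: they include no pairs $(a,b)$ and $(a',b')$ with $a<a'<b<b'$.
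Their main theorem is that any $q$ non-crossing queries can be answered on-line in
$\Oh(q+n\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function. Ellert and
Fischer~\cite{EF} then computed runs in $\Oh(n)$ time. As they point out, their algorithm
depends on properties of Lyndon words and does not answer arbitrary non-crossing queries.
For that problem we know of no proof other than the one in~\cite{NC}.

That proof groups similar queries into \emph{block-pairs} on logarithmically many levels.
Each block-pair is a four-state machine, which detects a period and locates its two
breakpoints by asking new queries at the next level. An induction shows that the new queries
keep the block-pairs non-crossing. The block-pairs are retrieved using the arboricity of
outerplanar graphs and a data structure of Brodal and Fagerberg~\cite{BF}. Queries with
bounded answers are delegated to a result of~\cite{GKRW}.

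\paragraph{Our Results}
We give a simpler, self-contained proof of the theorem of~\cite{NC}. The algorithm is
deterministic and on-line, takes $\Oh(n)$ space, and tests letters only for equality.

The main idea is that it suffices to know an answer \emph{approximately}. Two earlier
answers in a block-pair tell a new query how far it may safely jump, and a constant number
of scanning steps then finishes all but one of the later queries. So a block-pair is merely
a list of at most three answers. The states, the periods and the auxiliary queries
disappear, and the induction disappears with them. Three arrays replace the graph data
structure. Finally, the levels of our scan also do the work of aligning positions, so only
one short recursive procedure is needed from~\cite{GKRW}, and we analyse it here in full.

Several ingredients are not ours. Levels, block-pairs and Observation~\ref{obs:round} come
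from~\cite{NC}, and Lemma~\ref{lem:similar} is an approximate counterpart of the periodicity
arguments used there. Algorithm~\ref{alg:match} and the idea of scanning through nested
samples come from~\cite[Section~6]{GKRW}, where base~4 is used and the samples are credited
to~\cite{Univ}. Our base~3 corresponds to the difference cover of K\"arkk\"ainen and
Sanders~\cite{KS}. Fact~\ref{fct:dict} is elementary and may well be folklore.

Section~\ref{sec:overview} outlines the data structure, Section~\ref{sec:level} implements
it, and Section~\ref{sec:comp} adds up the costs. For completeness, Section~\ref{sec:runs}
derives the bound for runs.

\section{Preliminaries}

\paragraph{Strings}
We fix a string $w=w[1]\ldots w[n]$ and write $w[i,j]$ for $w[i]\ldots w[j]$. We work on a
word RAM that compares two letters in constant time. We assume that $w[n]$ is an end-marker
occurring nowhere else; appending one does not affect the problems considered here.

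\paragraph{LCE Queries}
Let $\LCE(a,b)$ be the length of the longest common prefix of $w[a,n]$ and $w[b,n]$.
The case $a=b$ is trivial, so a \emph{query} is a pair $(a,b)$ with $a<b$. Its \emph{shift}
is $d=b-a$ and its \emph{end} is $e=a+\LCE(a,b)$. Thus $e+d\le n$ and
\begin{equation}\label{eq:end}
  w[z]=w[z+d]\ \text{ for } a\le z<e, \qquad w[e]\ne w[e+d].
\end{equation}
Answering a query amounts to finding its end.

\paragraph{Non-Crossing Pairs}
A set of pairs is \emph{non-crossing} if it has no elements $(a,b)$ and $(a',b')$ with
$a<a'<b<b'$. A sequence of queries is non-crossing if its set of pairs is.

\begin{fact}\label{fct:dict}
A non-crossing set of pairs $(a,b)$ with $1\le a\le b\le m$ has at most $3m$ elements.
After $\Oh(m)$-time initialization, such a set can be maintained, with data attached to
its pairs, in constant time per insertion or lookup.
\end{fact}
\begin{proof}
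A pair $(a,b)$ with $a<b$ is the longest pair starting at $a$ or the longest pair ending
at~$b$. Otherwise there would be pairs $(a',b)$ and $(a,b')$ with $a'<a<b<b'$.
For each $i$ we keep three pointers: to the longest pair starting at $i$, to the longest pair
ending at $i$, and to $(i,i)$. Every pair is then pointed to, and an operation on $(a,b)$
involves only the pointers of $a$ and $b$.
\end{proof}

Rounding is monotone, so a strict inequality after rounding also holds before it.
This gives the following.

\begin{observation}\label{obs:round}
If $P$ is non-crossing, then so is $\{(\ceil{a/t},\ceil{b/t}) : (a,b)\in P\}$ for each $t\ge1$.
\end{observation}

\paragraph{Sampled Positions}
Let $S_k$ be the set of positive integers whose $k$ lowest ternary digits are all non-zero.
In particular, $S_0$ contains every position and $S_{k+1}\subseteq S_k$.

\begin{fact}\label{fct:sample}
\textup{(a)} The set $S_k$ contains $\Oh((2/3)^k n)$ positions of $w$.
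\textup{(b)} If $x,y\in S_k$, then $x+j3^k$ and $y+j3^k$ belong to $S_k$ for every $j\ge0$.
They both belong to $S_{k+1}$ for at least one of any three consecutive values of $j$.
\end{fact}
\begin{proof}
(a) There are at most $2^k\ceil{n/3^k}$ such positions, and none if $3^{k-1}>n$.
(b) Adding $3^k$ preserves the $k$ lowest digits and increments the next digit modulo~$3$.
Hence $x$ and $y$ each rule out just one of the three values.
\end{proof}

\paragraph{Union-Find}
We use Tarjan's theorem~\cite{Tarjan} that $m$ $\Find$ and $\Union$ operations on $N$
elements can be executed on-line in $\Oh((N+m)\alpha(N))$ time and $\Oh(N)$ space.

\section{High-Level Description of the Data Structure}\label{sec:overview}

There is a \emph{level} $k\ge0$ for each power $t=3^k\le n$. A query $(a,b)$ enters at
level~$0$ with a cursor $x=a$, which moves right until it reaches the end of the query.
At level $k$ the cursor makes a few steps of length~$t$, using the operation
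\[
  \Match_k(x,y)=\min(\LCE(x,y),\,3^k) \qquad\text{for positions } x<y \text{ in } S_k .
\]
A call to $\Match_k$ \emph{succeeds} if it returns $3^k$, and \emph{fails} otherwise.
A failure reveals the end. If all the steps succeed, the query is \emph{promoted} to
level $k+1$.

\begin{lemma}\label{lem:match}
A call to $\Match_0$ takes constant time. Any on-line sequence of calls at positive levels
takes $\Oh((n+s)\alpha(n))$ time, where $s$ counts $1$ for each successful call and $k$ for
each failing call at level~$k$.
\end{lemma}

With this alone, a query could climb $\Theta(\log n)$ levels. We therefore let similar
queries help each other. The \emph{block-pair} of $(a,b)$ at level $k$ is
$(\ceil{a/t},\ceil{b/t})$. Each block-pair keeps a list with the shift and the end of every
query promoted from it, in order of arrival. By Observation~\ref{obs:round}, the block-pairs
of one level are non-crossing, so Fact~\ref{fct:dict} retrieves a list, or creates an empty
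one, in constant time.

\begin{lemma}\label{lem:level}
A query that reaches level $k$ is answered or promoted in constant time plus at most eight
calls to $\Match_k$, and a failing call answers it. At most three queries are promoted from
any one block-pair.
\end{lemma}

\section{Implementation of a Level}\label{sec:level}

We prove Lemma~\ref{lem:match}, then a property of queries that share a block-pair, and
then Lemma~\ref{lem:level}.

\subsection{Matching Sampled Factors}

We keep a union-find structure with an element $(k,x)$ for each $k\ge1$ and each position
$x\in S_k$. By Fact~\ref{fct:sample}(a) there are $\Oh(n)$ elements. Each position holds its
elements in an array indexed by~$k$. These arrays are built in $\Oh(n)$ total time by reading
the ternary digits of each position up to the first zero.

\medskip
\begin{algorithm}[H]
\caption{$\Match_k(x,y)$}\label{alg:match}
\lIf{$k=0$}{\KwRet{$1$ if $w[x]=w[y]$, and $0$ otherwise}}
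\lIf{$\Find((k,x))=\Find((k,y))$}{\KwRet{$3^k$}}
\For{$\ell=0,\ 3^{k-1},\ 2\cdot3^{k-1}$}{
  $r\assign\Match_{k-1}(x+\ell,y+\ell)$\;
  \lIf{$r<3^{k-1}$}{\KwRet{$\ell+r$}}
}
$\Union((k,x),(k,y))$\;
\KwRet{$3^k$}\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
The arguments of each recursive call lie in $S_{k-1}$ by Fact~\ref{fct:sample}(b), and they
are at most $n$ because $\ell\le\LCE(x,y)\le n-y$. We join $(k,x)$ with $(k,y)$ only after
verifying that the same factor of length $3^k$ starts at $x$ and at $y$. This relation is
transitive, so by induction all returned values are correct.

A call makes at most three recursive calls. If it makes any, then it either merges two
different sets or fails. There are $\Oh(n)$ merges in total. A successful call has no failing
child and a failing call has at most one, so the recursion contains at most $s$ failing calls
at positive levels. Hence there are $\Oh(n+s)$ calls altogether. Each takes constant time
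plus at most three union-find operations.
\end{proof}

\subsection{Queries Sharing a Block-Pair}

Fix a level $k$ and let $t=3^k$. Call a query $(a,b)$ \emph{long} if $\LCE(a,b)\ge3(t-1)$.
Only long queries will reach level~$k$.

\begin{lemma}\label{lem:similar}
Let $(a_i,b_i)$, $i=1,2,3$, be long queries with the same block-pair, with shifts $d_i$ and
ends~$e_i$.
\begin{enumerate}
\item[\textup{(a)}] If $d_1=d_2$, then $e_1=e_2$.
\item[\textup{(b)}] If $d_1\ne d_2$, then $e_3\ge\min(e_1,e_2)-2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sharing a block-pair gives $|a_i-a_j|\le t-1$ and $|d_i-d_j|\le2(t-1)$.

(a) We have $e_1\ge a_1+3(t-1)\ge a_2$ and $w[e_1]\ne w[e_1+d_2]$, so $e_2\le e_1$.
Symmetrically, $e_1\le e_2$.

(b) Assume $d_1<d_2$, put $x=e_3$, and suppose that $x<\min(e_1,e_2)-2t$. Every $z$ with
$|z-x|\le2(t-1)$ satisfies $\max(a_1,a_2,a_3)\le a_3+t-1\le z<\min(e_1,e_2)$. By
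\eqref{eq:end}, such a $z$ has $w[z]=w[z+d_1]=w[z+d_2]$, and also $w[z]=w[z+d_3]$ if $z<x$.
Apply this to $x$, to $y=x+d_1-d_2<x$, and to $y'=x+d_3-d_2$:
\[
  w[x]=w[x+d_1]=w[y+d_2]=w[y+d_3]=w[y'+d_1]=w[y'+d_2]=w[x+d_3].
\]
This contradicts the fact that $x$ is the end of the third query.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:level}}

Algorithm~\ref{alg:end} processes a query at level $k$ and returns its end. The answer to
$(a,b)$ is $\FindEnd_0(a,b,a)-a$; this first call clearly meets the stated requirement.

\medskip
\begin{algorithm}[H]
\caption{$\FindEnd_k(a,b,x)$, where $t=3^k$ and $d=b-a$}\label{alg:end}
\KwRequire{$a+3(t-1)\le x\le a+\LCE(a,b)$ and $x,\,x+d\in S_k$}
$\Lambda\assign$ the list of the block-pair $(\ceil{a/t},\ceil{b/t})$ at level $k$\;
\lIf{$\Lambda$ contains an entry $(d,e')$}{\KwRet{$e'$}}
\If{$\Lambda$ begins with two entries $(d_1,e_1),(d_2,e_2)$}{
  $x\assign x+t\cdot\max\bigl(0,\floor{(\min(e_1,e_2)-2t-x)/t}\bigr)$\Comment*{jump}
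}
\Repeat{at least six steps have been made and $x,\,x+d\in S_{k+1}$}{
  $r\assign\Match_k(x,x+d)$;\quad $x\assign x+r$\Comment*{step}
  \lIf{$r<t$}{\KwRet{$x$}}
}
$e\assign\FindEnd_{k+1}(a,b,x)$\Comment*{promotion}
append $(d,e)$ to $\Lambda$\;
\KwRet{$e$}\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
\emph{Correctness.}
Let $e$ be the end of the current query, and assume inductively that all earlier answers
were correct. By the requirement, the current query and the queries recorded in $\Lambda$
are long. The shifts in $\Lambda$ are distinct, since an entry is appended only if its shift
was absent. So an answer read from $\Lambda$ is correct by Lemma~\ref{lem:similar}(a), and
the jump preserves $x\le e$ by Lemma~\ref{lem:similar}(b). Each step has $r=\min(e-x,t)$, so
it preserves $x\le e$, and a failing step leaves $x=e$.

Until a step fails, $x$ grows by multiples of $t$. By Fact~\ref{fct:sample}(b), $x$ and
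$x+d$ stay in $S_k$, and the loop stops after at most eight steps. At a promotion,
$x\ge a+3(t-1)+6t=a+3(3t-1)$, so the requirement of level $k+1$ holds. It also implies
$3t\le n$, so that level exists.

\emph{Length of the lists.}
Suppose that a list begins with four entries $(d_1,e_1),\ldots,(d_4,e_4)$, and let
$\mu=\min(e_1,e_2)$. The third and the fourth query both executed the jump, after which
$x>\mu-3t$. Both then made six successful steps, so $\min(e_3,e_4)>\mu+3t$. But
$d_3\ne d_4$, so Lemma~\ref{lem:similar}(b), applied to these two queries and the query
with end $\mu$, gives $\mu\ge\min(e_3,e_4)-2t$. This is a contradiction.

Hence every list has at most three entries. In particular, everything in
Algorithm~\ref{alg:end} other than the calls to $\Match_k$ and $\FindEnd_{k+1}$ takes
constant time.
\end{proof}

\section{Complexity Analysis}\label{sec:comp}

\begin{theorem}\label{thm:main}
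For a string of length $n$ over a general alphabet, ordered or not, any $q$ non-crossing LCE
queries can be answered on-line and deterministically in $\Oh(q+n\alpha(n))$ total time and
$\Oh(n)$ space.
\end{theorem}
\begin{proof}
By Fact~\ref{fct:dict} and Observation~\ref{obs:round}, level $k$ has at most
$3\ceil{n/3^k}\le6n/3^k$ block-pairs. So initializing all the levels takes $\Oh(n)$ time, and
they occupy $\Oh(n)$ space. By Lemma~\ref{lem:level}, at most $18n/3^k$ queries are promoted
from level~$k$. This makes at most $27n$ promotions in total.

Level $0$ takes constant time per query. Each promotion leads to constant work and at most
eight calls to $\Match$. A call that fails at level $k$ finishes a query that has been
promoted $k$ times. Thus the quantity $s$ of Lemma~\ref{lem:match} is at most $9$ times the
number of promotions, and the positive levels take $\Oh(n\alpha(n))$ time.
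\end{proof}

\begin{remark}
The same argument gives slightly more. Let $h=\floor{\log_3\alpha(n)}$, and evaluate
$\Match_k$ letter by letter whenever $k\le h$. The steps of Algorithm~\ref{alg:end} then take
$\Oh(n)$ time on each of the levels $1,\ldots,h$. Above level~$h$ there are $\Oh((2/3)^hn)$
union-find elements and $\Oh(n/3^h)$ steps. There are also only $\Oh(n/3^h)$ failing calls
above level~$h$, because a query causes at most one on each level that it reaches. So the
steps above level $h$ cause $\Oh((2/3)^hn)$ calls to $\Match$, each of amortized cost
$\Oh(3^h+\alpha(n))=\Oh(3^h)$. The total time is
$\Oh(q+2^hn)=\Oh(q+n\alpha(n)^{\log_32})$, and $\log_32<0.631$.
\end{remark}

\section{Computing Runs}\label{sec:runs}

This section is not needed for Theorem~\ref{thm:main}. It recalls the known
reduction~\cite{Runs,NC}, in a form close to that of~\cite{EF}. An integer $p\ge1$ is a
\emph{period} of $w[s,f]$ if $w[z]=w[z+p]$ for $s\le z\le f-p$. The interval $[s,f]$ is a
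\emph{run} if the shortest period $p$ of $w[s,f]$ satisfies $2p\le f-s+1$ and does not extend
to a larger interval.

We perform two phases, once for the order of the alphabet and once for its reverse. Write
$i\prec j$ if $w[i,n]$ is lexicographically smaller than $w[j,n]$ in the current order.
One LCE query and one letter comparison decide this.

The first phase computes $\nxt(i)$, the smallest $j>i$ with $j\prec i$, or $n+1$ if there
is none. For $i=n,\ldots,1$, we start from $j=i+1$ and replace $j$ by $\nxt(j)$ as long as
$j\le n$ and $i\prec j$. This pass is also the standard construction of the Lyndon
tree~\cite{HR,Runs}.

\begin{observation}\label{obs:first}
The queries of the first phase are distinct and non-crossing.
\end{observation}
\begin{proof}
For a fixed $i$, the value $j$ only grows. By induction on the replacements, when $(i,j)$ is
asked, every $z$ with $i<z<j$ satisfies $i\prec z$ and $j\prec z$. Two queries with
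$i<i'<j<j'$ would thus give both $j\prec i'$ and $i'\prec j$.
\end{proof}

The second phase considers each $i$ with $j=\nxt(i)\le n$, and extends $[i,j-1]$ to a maximal
interval $[s,f]$ with period $p=j-i$. We report $[s,f]$ if $f-s+1\ge2p$ and $i<s+p$.
The right extension is given by the query $(i,j)$, which was asked in the first phase. The
left extensions are given by the mirror images of these queries in the reversed string, which
are non-crossing too.

\begin{theorem}
All runs of a string of length $n$ over a general ordered alphabet can be computed in
$\Oh(n\alpha(n))$ time.
\end{theorem}
\begin{proof}
The time bound follows from Observation~\ref{obs:first}, Fact~\ref{fct:dict} and
Theorem~\ref{thm:main}.

Consider a reported interval. If $w[i,j-1]=v^m$ with $m\ge2$, put $z=j-|v|$. Then
$j\prec i\prec z$, so prepending $v$ makes $w[j,n]$ larger. Hence so does prepending each
further copy of $v$, which gives $z\prec i$, a contradiction. So $w[i,j-1]$ is primitive.
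By the periodicity lemma~\cite{FW}, the shortest period of $w[s,f]$ divides $p$, and
therefore equals~$p$. Thus $[s,f]$ is a run.

Conversely, let $[s,f]$ be a run with shortest period $p$. We have $f<n$, and in exactly one
of the two orders the letter $w[f+1]$ is smaller than $w[f+1-p]$. In this order, and not in
the other, $i+p\prec i$ for all $s\le i<s+p$. Choose $i$ in this range so that $w[i,i+p-1]$
is the smallest rotation of $w[s,s+p-1]$. The smallest rotation of a primitive word is smaller
than all its non-empty proper suffixes, so $i\prec z$ for $i<z<i+p$. Hence $\nxt(i)=i+p$ and
the run is reported. It is reported only once, as two such values of $i$ would give crossing
queries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Runs}
H.~Bannai, T.~I, S.~Inenaga, Y.~Nakashima, M.~Takeda, K.~Tsuruta.
The ``runs'' theorem. \emph{SIAM J. Comput.} 46(5), 2017.

\bibitem{BF}
G.~S. Brodal, R.~Fagerberg.
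Dynamic representations of sparse graphs. WADS 1999.

\bibitem{NC}
M.~Crochemore, C.~S. Iliopoulos, T.~Kociumaka, R.~Kundu, S.~P. Pissis, J.~Radoszewski,
W.~Rytter, T.~Wale\'n.
Near-optimal computation of runs over general alphabet via non-crossing LCE queries.
SPIRE 2016. arXiv:1606.08275.

\bibitem{EF}
J.~Ellert, J.~Fischer.
Linear time runs over general ordered alphabets. ICALP 2021. arXiv:2102.08670.

\bibitem{FW}
N.~J. Fine, H.~S. Wilf.
Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16(1), 1965.

\bibitem{Univ}
P.~Gawrychowski, T.~Kociumaka, J.~Radoszewski, W.~Rytter, T.~Wale\'n.
Universal reconstruction of a string. WADS 2015.

\bibitem{GKRW}
P.~Gawrychowski, T.~Kociumaka, W.~Rytter, T.~Wale\'n.
Faster longest common extension queries in strings over general alphabets.
CPM 2016. arXiv:1602.00447.

\bibitem{HR}
C.~Hohlweg, C.~Reutenauer.
Lyndon words, permutations and trees. \emph{Theor. Comput. Sci.} 307(1), 2003.

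\bibitem{KS}
J.~K\"arkk\"ainen, P.~Sanders.
Simple linear work suffix array construction. ICALP 2003.

\bibitem{KK}
R.~Kolpakov, G.~Kucherov.
Finding maximal repetitions in a word in linear time. FOCS 1999.

\bibitem{Kos}
D.~Kosolobov.
Computing runs on a general alphabet. \emph{Inf. Process. Lett.} 116(3), 2016.
arXiv:1507.01231.

\bibitem{Tarjan}
R.~E. Tarjan.
Efficiency of a good but not linear set union algorithm. \emph{J. ACM} 22(2), 1975.

\end{thebibliography}

\end{document}
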